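\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,times,tikz}

\title{Treewidth, Surface Duality, and Simultaneous Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}
  {\hspace*{\fill}$\Box$\medskip}

\DeclareMathOperator{\tw}{tw}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\maketitle

\begin{abstract}
  A partitioning tree of an embedded graph gives a tree decomposition of the
  graph and one of its dual.  Mazoit proved that, on a surface of Euler
  genus~$g$, some such tree is optimal for the graph and has dual width within
  $g+1$ of its primal width.  He asked whether a single tree can always be
  optimal for both graphs, a question open even in the plane.  We show that
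  the answer is no, already for a 3-connected plane graph of treewidth~$10$.
  We also determine, for every surface and up to a common additive constant,
  all possible trade-offs between the two widths.  In particular, a loss of
  $g+1$ on one side can be unavoidable even when the graph and its dual have
  equal treewidth.  The main tool is a reduction that makes regions of the
  radial graph indivisible by filling them with cylindrical grids, and that
  preserves both widths exactly.
\end{abstract}

\section{Introduction}

A graph embedded in a surface has nearly the same treewidth as its dual.
Robertson and Seymour~\cite{RS84} stated that in the plane the two values
differ by at most one.  Proofs were later given by Lapoire~\cite{Lap96} and by
Bouchitt\'e, Mazoit, and Todinca~\cite{BMT03}.  Mazoit~\cite{Maz12} proved that
on a surface of Euler genus $g$ the difference is at most $g+1$, and that his
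bound is tight.  Additive bounds are also known for
branchwidth~\cite{ST94,KLPSZ23}, whereas pathwidth can change by a constant
factor; see~\cite{Yok26}.

Mazoit's proof decomposes the two graphs together.  A \emph{partitioning tree}
of an embedded graph $G$ is a tree whose leaves are the edges of~$G$.  Since
$G$ and its dual $G^*$ have the same edges, such a tree $T$ gives a tree
decomposition of each.  We write $\tw(T)$ and $\tw(T^*)$ for their widths.
Mazoit singles out the \emph{p-trees}, whose nodes cut the surface into
connected pieces.  He shows that some p-tree satisfies $\tw(T)=\tw(G)$, and
that every p-tree satisfies $|\tw(T)-\tw(T^*)|\le g+1$.

Thus one tree is optimal for $G$ and close to optimal for~$G^*$.  Mazoit
concludes by asking whether there is always a p-tree with both
\[
  \tw(T)=\tw(G) \qquad\text{and}\qquad \tw(T^*)=\tw(G^*),
\]
and he points out that this is open even for plane
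graphs~\cite[Section~5]{Maz12}.  For a plane graph whose treewidth differs from
that of its dual, his theorem gives such a tree at once.  We know of no other
progress on the question.  A question of similar form, about the diameters of a
spanning tree and of its dual tree, was answered negatively by Riley and
Thurston~\cite{RT06}.

In this paper we answer Mazoit's question on every surface.

\subsection{Our Results and Techniques}

We first construct a 3-connected plane graph $G$ with $\tw(G)=\tw(G^*)=10$ in
which every partitioning tree, p-tree or not, has width at least $11$ for $G$
or for~$G^*$ (Theorem~\ref{plane}).

We then describe every way in which simultaneous optimality can fail.  Order
pairs of integers coordinatewise.  The \emph{trade-off} $\Phi(G)$ is the set of
minimal pairs $(\tw(T),\tw(T^*))$, where $T$ ranges over the p-trees of~$G$.
Mazoit's question asks whether $\Phi(G)$ is always a single point.  By his
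theorem, $\Phi(G)$ is an antichain in the strip $|a-b|\le g+1$.  We prove that
there is no other restriction on its shape (Theorem~\ref{surface}).

The proof has two independent parts.  Both work with the radial graph, whose
black vertices are the vertices of $G$ and whose white vertices are the faces
of~$G$.  The first part shows that we may treat whole regions of the radial
graph as indivisible.  We fill each region with a long cylindrical grid.  The
diagonals of this grid are monochromatic, and every narrow decomposition has a
bag that meets all of them.  Contracting the diagonals therefore restores the
region without increasing the number of vertices of either color in any bag.

The second part arranges a few indivisible regions so that the widths are
decided by the cheapest ways to separate three of them.  We build a weighted
graph with a prescribed number of cheapest three-way cuts, each with $2g+2$
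branch points.  The colors of the branch points determine the difference
between the primal and dual sizes of the cut, and we can choose these colors
freely.

Several ingredients are known.  Demaine and Hajiaghayi~\cite{DH05} used grids
in the radial graph to compare the treewidth of a graph and of its dual, up to
a factor depending on the genus.  Forcing a bag by the crosses of a grid is the
standard bramble argument of Seymour and Thomas~\cite{ST93}.  Regions as
hyperedges, and the Euler count for three-way cuts, are central
in~\cite{Maz12}.  Cylindrical grids are also used in~\cite{WT26}, to simulate
vertex weights up to a constant factor.

\subsection{Combinatorial Consequences}

Our construction and Mazoit's theorem together characterize the trade-offs on
each surface.  For a set $\cA\subseteq\Z^2$, write
$\cA+k=\{(a+k,b+k) : (a,b)\in\cA\}$.

\begin{theorem} \label{characterization}
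  Let $\Sigma$ be a surface of Euler genus~$g$ and let $\cA\subseteq\Z^2$.
  The following are equivalent.
  \begin{enumerate}
  \item $\Phi(G)=\cA+k$ for some integer $k$ and some graph $G$ embedded
    in~$\Sigma$.
  \item $\cA$ is a nonempty antichain, and $|a-b|\le g+1$ for all
    $(a,b)\in\cA$.
  \item For every sufficiently large $k$, there is a graph $G$ polyhedrally
    embedded in $\Sigma$ with $\Phi(G)=\cA+k$.
  \end{enumerate}
\end{theorem}

Theorem~\ref{mazoit} below gives $1\Rightarrow2$, Theorem~\ref{surface} gives
$2\Rightarrow3$, and $3\Rightarrow1$ is trivial.  Applying
Theorem~\ref{surface} to $\cA=\{(0,g+1),(g+1,0)\}$ gives the worst case:

\begin{corollary} \label{worst}
  For every surface $\Sigma$ of Euler genus $g$ and every sufficiently
  large~$k$, there is a graph $G$ polyhedrally embedded in $\Sigma$ with
  $\tw(G)=\tw(G^*)=k$ such that every partitioning tree $T$ satisfies
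  $\max\{\tw(T),\tw(T^*)\}\ge k+g+1$.
\end{corollary}

The term $g+1$ is best possible.  Indeed, if $\tw(G)\le\tw(G^*)$, then a p-tree
that is optimal for $G$ has dual width at most $\tw(G^*)+g+1$.  Likewise, the
values $a-b$ of distinct points in an antichain differ by at least~$2$, so
$|\Phi(G)|\le g+2$.  The antichain $\{(i,g+1-i) : 0\le i\le g+1\}$ shows that
this bound is attained on every surface.

\section{Definitions and Preliminaries}

\paragraph{Treewidth.}
A \emph{tree decomposition} of a graph assigns a set of vertices, called a
\emph{bag}, to each node of a tree.  Each edge must lie in some bag, and the
nodes whose bags contain a given vertex must form a nonempty subtree.  The
\emph{width} is the largest bag size minus one, and the \emph{treewidth}
$\tw(G)$ is the least width of a tree decomposition of~$G$.  The nodes whose
bags meet a connected vertex set form a subtree.  Pairwise intersecting
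subtrees have a common node.  Hence, for any family of pairwise intersecting
connected vertex sets, some bag meets all of them.

\paragraph{Embeddings.}
Surfaces are compact, connected, and without boundary.  The \emph{Euler genus}
is two minus the Euler characteristic.  Embedded graphs have at least one edge,
and all their faces are open disks.  An embedding of a simple graph is
\emph{polyhedral} if every face is bounded by a cycle and any two of these
cycles meet in nothing, in one vertex, or in one edge.  A polyhedrally embedded
graph is 3-connected~\cite{MT01}.

\paragraph{Radial graphs and maps.}
The \emph{radial graph} of an embedded graph $G$ has a \emph{black} vertex for
each vertex of~$G$, a \emph{white} vertex in each face of~$G$, and an edge for
each corner of a face.  Its faces have length four and correspond to the edges
of~$G$.  Conversely, an embedded graph that is properly colored black and
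white, and whose faces all have length four, is the radial graph of the graph
formed by the black diagonals of its faces.  The white diagonals form the dual.

We also need larger faces.  A \emph{map} is an embedded graph, properly colored
black and white, with at least three faces, each bounded by a cycle.  The faces
of a map or of a radial graph are called \emph{cells}.  Two cells are
\emph{adjacent} if they share an edge, and a set of cells is \emph{connected}
if it is connected under this relation.  The set of all cells is connected.
In a map, so is the complement of any one cell: walking once around the cell,
just outside its boundary cycle, we visit all its neighbors without entering
it.

\paragraph{Partitioning trees.}
Let $R$ be a map or a radial graph.  The \emph{border} of a partition of the
cells is the set of vertices that lie on cells from at least two parts.  An
edge is \emph{cut} if its two cells are in different parts.  The border is
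exactly the set of endpoints of cut edges.

A \emph{partitioning tree} of $R$ is a tree $T$ whose leaves are in bijection
with the cells.  Deleting an internal node partitions the cells, and the
\emph{bag} of that node is the border of this partition.  The bag of a leaf is
the vertex set of its cell.  A vertex belongs exactly to the bags of the
subtree spanned by the cells that contain it.  The \emph{width pair} of $T$ is
\[
  w(T)=\bigl(\text{most black vertices in a bag}-1,\;
             \text{most white vertices in a bag}-1\bigr).
\]
If $R$ is the radial graph of~$G$, the black parts of the bags form a tree
decomposition of $G$ and the white parts form one of~$G^*$.  In this case
$w(T)=(\tw(T),\tw(T^*))$.

We will use the following remark.  Given three cells $A,B,C$, consider the node
of $T$ at which the paths between their leaves meet.  Merge every part at this
node that contains none of $A,B,C$ into the part of~$C$.  Merging can only
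shrink the border, so:
\begin{itemize}
\item[$(*)$] Some bag of $T$ contains the border of a partition into three
  parts, one containing each of $A$, $B$, and~$C$.
\end{itemize}

\paragraph{P-trees.}
A partitioning tree of a map is a \emph{p-tree} if its internal nodes have
degree three and each of its edges splits the cells into two connected sets.
This is Mazoit's definition.  For general radial graphs he allows exceptions
next to a cell whose complement is disconnected, but maps have no such cell.
The definition is symmetric in the two colors, so $G$ and $G^*$ have the same
p-trees.  We use the following result, stated here for graphs.

\begin{theorem}[{\cite[Section~3]{Maz12}}] \label{mazoit}
  Let $G$ be a graph embedded in a surface of Euler genus~$g$.  Some p-tree $T$
  satisfies $\tw(T)=\tw(G)$.  Every p-tree $T$ satisfies
  $\tw(T^*)\le\tw(T)+g+1$.  Both statements also hold with the primal and the
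  dual exchanged.
\end{theorem}

\paragraph{Caterpillars.}
The \emph{caterpillar} of a sequence $s_1,\dots,s_t$ of cells is the following
rooted tree.  Start with the leaf~$s_1$.  For $i=2,\dots,t$, add a new root
whose children are the old root and the leaf~$s_i$.  When the caterpillar hangs
by its root in a partitioning tree, the node added in step $i$ has the three
parts $\{s_1,\dots,s_{i-1}\}$, $\{s_i\}$, and all remaining cells.  Each edge
of the caterpillar, and the edge by which it hangs, splits off a single cell or
a prefix of the sequence.  In a map, these edges therefore meet the p-tree
condition if every prefix is connected and has connected complement.

\paragraph{Realizing an antichain.}
A map \emph{realizes} a finite nonempty antichain $\cA\subseteq\Z^2$ if
\begin{itemize}
\item[(R1)] every pair in $\cA$ is the width pair of some p-tree; and
\item[(R2)] every partitioning tree $T$ satisfies $w(T)\ge(a,b)$ for some
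  $(a,b)\in\cA$.
\end{itemize}
An embedded graph $G$ realizes $\cA$ if its radial graph is a map that
realizes~$\cA$.  Then $\Phi(G)=\cA$.  By Theorem~\ref{mazoit}, $\tw(G)$ is the
least first coordinate in~$\cA$, and $\tw(G^*)$ is the least second coordinate.

\section{Reduction from Maps to Graphs}

In this section we turn a map that realizes an antichain into a graph that
realizes the same antichain.  We fill every cell with a cylindrical grid.  The
grid is thin enough to be swept cheaply, and long enough that no narrow
decomposition gains anything by cutting through it.

Let $R$ be a map of girth at least~$6$, and let $h\ge2$.  We define a map
$R_h$ on the same surface.  In each cell~$c$, with boundary cycle
$x_0,\dots,x_{\ell-1}$, draw a grid with vertices $(i,j)$ for $i\in\Z_\ell$ and
$0\le j\le h$, where $(i,0)=x_i$.  The edges $(i,j)(i+1,j)$ form \emph{ring}
$j$, and the edges $(i,j)(i,j+1)$ are \emph{spokes}.  For $j<h$, let $s_{i,j}$
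be the square with corners $(i,j)$, $(i+1,j)$, $(i+1,j+1)$, and $(i,j+1)$.
Inside ring~$h$, add the edges $(i,h)(\ell-1-i,h)$ for $1\le i\le\ell/2-2$.
They turn this ring into a ladder of squares, the \emph{cap} of~$c$.

Give $(i,j)$ the color of $x_{i+j}$.  As $\ell$ is even, this coloring is
proper.  All cells of $R_h$ are squares, so $R_h$ is the radial graph of an
embedded graph~$G_h$.

\begin{lemma} \label{polyhedral}
  The embedding of $G_h$ is polyhedral.
\end{lemma}

\begin{proof}
  The graph $R_h$ is simple and has minimum degree at least three.  Hence $G_h$
  has no loops, and each of its faces is bounded by a cycle.

  We claim that every 4-cycle of $R_h$ bounds a square.  Neither $R$ nor a ring
  contains a 4-cycle, so a 4-cycle without spokes is a square of a cap.  The
  spokes form a forest, and the spokes between two consecutive rings form a
  matching that is an edge cut.  Thus any other 4-cycle consists of two spokes
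  between the same two rings and one edge at each of these two levels.  One of
  the two levels $j$ satisfies $0<j<h$, so the edge at that level is a ring
  edge.  The cycle therefore bounds some~$s_{i,j'}$.

  No two vertices of $R_h$ have three common neighbors.  Otherwise the three
  4-cycles of the resulting $K_{2,3}$ would bound squares that cover the whole
  surface.  It follows that $G_h$ has no parallel edges, and that two faces of
  $G_h$ share at most two vertices.  If they share two, then these two faces
  and two vertices form a 4-cycle of~$R_h$.  Its square is an edge of $G_h$ on
  both faces.
\end{proof}

\begin{lemma} \label{extension}
  Suppose that every cell of $R$ has length at most~$2m$.  If $T$ is a p-tree
  of $R$ with $w(T)\ge(m+1,m+1)$, then $R_h$ has a p-tree $T'$ with
  $w(T')\le w(T)$.
\end{lemma}

\begin{proof}
  Order the squares inside each cell $c$ as follows.  First list the squares of
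  the cap along the ladder.  Then, for $j=h-1,\dots,0$, list
  $s_{0,j},\dots,s_{\ell-1,j}$.  Obtain $T'$ by replacing the leaf $c$ of $T$
  with the caterpillar of this sequence, for every~$c$.

  Each square after the first is adjacent to an earlier one, so all prefixes
  are connected.  In particular, the squares inside one cell of $R$ are
  connected.  Adjacent cells of $R$ contain adjacent squares, so the edges of
  $T'$ that come from $T$ still meet the p-tree condition.  Now consider the
  complement of a prefix.  It contains the squares outside~$c$, which are
  connected.  If it contains $s_{i,j}$, then it also contains
  $s_{i,j-1},\dots,s_{i,0}$, which lead out of~$c$.  If it contains a square of
  the cap, then it contains every~$s_{i,h-1}$, and one of these is adjacent to
  that square.  So the complement is connected, and $T'$ is a p-tree.

  The internal nodes of $T$ keep their bags in~$T'$, and each leaf of $T'$ has
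  two vertices of each color.  A node that adds a square of the cap has its bag
  inside ring~$h$.  The node that adds $s_{i,j}$ has its bag inside
  \[
    \{(i',j) : 0\le i'\le i+1\}\;\cup\;\{(i',j+1) : i\le i'\le\ell\}.
  \]
  The coordinate sums of these vertices run through the $\ell+2$ consecutive
  integers $j,\dots,j+\ell+1$, with one value repeated.  So this bag has at
  most $\ell/2+2\le m+2$ vertices of each color.  Therefore $w(T')\le w(T)$.
\end{proof}

\begin{lemma} \label{projection}
  Let $T'$ be a partitioning tree of $R_h$ whose bags have at most $h$
  vertices each.  Then $R$ has a partitioning tree $T$ with $w(T)\le w(T')$.
\end{lemma}

\begin{proof}
  Let $Q$ be the graph obtained from $R_h$ by adding both diagonals of every
  square.  The bags of $T'$ form a tree decomposition of~$Q$.  For a cell $c$
  of $R$ and a vertex $x_i$ on it, define the \emph{spiral}
  \[
    P(c,x_i)=\{(i-j,j) : 0\le j\le h\}.
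  \]
  Consecutive vertices of a spiral are opposite corners of a square, so each
  spiral is connected in~$Q$.  All its vertices have the color of~$x_i$.  The
  spirals of $c$ are disjoint, and each of them meets every ring of~$c$.

  Consider the unions of one ring and one spiral of~$c$.  These sets are
  connected and pairwise intersecting, so there is a node $z_c$ whose bag meets
  all of them.  There are $h+1$ disjoint rings, so this bag misses some ring.
  It therefore meets every spiral of~$c$.

  For a vertex $x$ of~$R$, let $S_x$ be the union of the spirals $P(c,x)$ over
  all cells $c$ that contain~$x$.  The sets $S_x$ are disjoint and connected
  in~$Q$, and every vertex of $S_x$ has the color of~$x$.  For each node $z$
  of~$T'$, let $Y_z$ be the set of all $x$ such that $S_x$ meets the bag
  of~$z$.  Then $Y_z$ has no more vertices of either color than the bag of~$z$.
  For each~$x$, the nodes $z$ with $x\in Y_z$ form a subtree.  Moreover,
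  $Y_{z_c}$ contains every vertex of the cell~$c$.

  Attach a new leaf labeled $c$ to each node~$z_c$, and let $T$ be the subtree
  spanned by the new leaves.  This is a partitioning tree of~$R$.  The bag of
  the leaf $c$ lies in~$Y_{z_c}$.  If $x$ is in the bag of an internal node $z$
  of~$T$, then $z$ lies on the path from $z_c$ to $z_{c'}$ for two cells $c,c'$
  that contain~$x$.  Hence $x\in Y_z$, and so $w(T)\le w(T')$.
\end{proof}

\begin{theorem} \label{reduction}
  Let $R$ be a map of girth at least $6$ that realizes~$\cA$ on a surface of
  Euler genus~$g$.  Suppose that every cell has length at most~$2m$, and that
  all coordinates of pairs in $\cA$ lie between $m+1$ and~$K$.  Then, for
  $h=2K+g+3$, the graph $G_h$ is polyhedrally embedded and realizes~$\cA$.
\end{theorem}

\begin{proof}
  Lemma~\ref{polyhedral} gives the first assertion.  By Lemma~\ref{extension},
  for every $(a,b)\in\cA$ there is a p-tree of $R_h$ with width pair at
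  most~$(a,b)$.  Since $\cA$ is an antichain, (R1) for $R_h$ will follow once we
  prove~(R2).  We also obtain $\tw(G_h)\le K$ and $\tw(G_h^*)\le K$.

  Let $a_0$ and $b_0$ be the least first and second coordinates in~$\cA$.  By
  Theorem~\ref{mazoit}, some p-tree is optimal for $G_h$ and has dual width at
  most $K+g+1$.  Its bags have at most $(K+1)+(K+g+2)=h$ vertices.
  Lemma~\ref{projection} and (R2) for $R$ now give $\tw(G_h)\ge a_0$.
  Symmetrically, $\tw(G_h^*)\ge b_0$.

  Let $T'$ be any partitioning tree of~$R_h$.  If all its bags have at most $h$
  vertices, then Lemma~\ref{projection} and (R2) for $R$ show that $w(T')$ is
  at least some pair in~$\cA$.  Otherwise one coordinate of $w(T')$, say the
  first, exceeds~$K$.  The second is at least $\tw(G_h^*)\ge b_0$.  So $w(T')$
  is at least the pair in $\cA$ whose second coordinate is~$b_0$.
\end{proof}

\section{Primal-Dual Trade-off for Planar Graphs}

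In this section we answer Mazoit's question in the plane.  By
Theorem~\ref{reduction} we only need a suitable map, and four cells suffice.
One of the cells can join either of two neighbors.  The first choice saves an
extra black vertex, and the second saves an extra white vertex.

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}
    \node[draw,circle,inner sep=2pt,label=above:{$p$}] (p) at (0,1.2) {};
    \node[draw,circle,inner sep=2pt,label=below:{$q$}] (q) at (0,-1.2) {};
    \node[draw,fill,circle,inner sep=2pt,label=above:{$p'$}] (pp) at (3,1.2) {};
    \node[draw,fill,circle,inner sep=2pt,label=below:{$q'$}] (qq) at (3,-1.2) {};
    \draw (p) -- (pp);
    \draw (q) -- (qq);
    \draw (p) -- node[right] {$P_2$} (q);
    \draw (pp) -- node[left] {$P_3$} (qq);
    \draw (p) .. controls (-2.2,1.2) and (-2.2,-1.2) .. node[left] {$P_1$} (q);
    \draw (pp) .. controls (5.2,1.2) and (5.2,-1.2) .. node[right] {$P_4$} (qq);
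    \node at (-0.8,0) {$A$};
    \node at (1.5,0) {$X$};
    \node at (3.8,0) {$B$};
    \node at (1.5,1.8) {$C$};
  \end{tikzpicture}
  \caption{The map of Theorem~\ref{plane}.  The paths $P_1,P_2,P_3,P_4$ have
    lengths $8,6,6,8$.}
  \label{figure}
\end{figure}

\begin{theorem} \label{plane}
  There is a 3-connected plane graph $G$ with $\tw(G)=\tw(G^*)=10$ such that
  every partitioning tree $T$ has $\tw(T)\ge11$ or $\tw(T^*)\ge11$.
\end{theorem}

\begin{proof}
  Take white vertices $p,q$, black vertices $p',q'$, and edges $pp'$ and~$qq'$.
  Join $p$ to $q$ by paths $P_1$ and $P_2$ of lengths $8$ and~$6$.  Join $p'$
  to $q'$ by paths $P_3$ and $P_4$ of lengths $6$ and~$8$.  Embed this graph
  $R$ in the sphere as in Figure~\ref{figure}.  The cell $A$ lies between $P_1$
  and~$P_2$, the cell $X$ between $P_2$ and~$P_3$, and the cell $B$ between
  $P_3$ and~$P_4$.  These cells have length~$14$, and the outer cell $C$ has
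  length~$18$.

  We write vertex counts as (black, white).  The interiors of
  $P_1,P_2,P_3,P_4$ have counts $(4,3)$, $(3,2)$, $(2,3)$, $(3,4)$, and the
  whole map has count $(14,14)$.  The borders that we need are these:
  \[
    \begin{array}{lll}
      \text{partition} & \text{vertices not in the border} &
        \text{count of the border} \\ \hline
      \{A,X\},\ \{B\},\ \{C\} & \text{interior of } P_2 & (11,12) \\
      \{A\},\ \{B,X\},\ \{C\} & \text{interior of } P_3 & (12,11) \\
      \{A\},\ \{B\},\ \{C,X\} & \text{none}             & (14,14) \\
      \{A\},\ \{X\},\ \{B,C\} & \text{interior of } P_4 & (11,10) \\
      \{B\},\ \{X\},\ \{A,C\} & \text{interior of } P_1 & (10,11)
    \end{array}
  \]

  Let $\cA=\{(10,11),(11,10)\}$.  The first three rows list all partitions into
  three parts that separate $A$, $B$, and~$C$.  So $(*)$ gives~(R2).  The cubic
  tree that pairs $A$ with $X$ and $B$ with $C$ is a p-tree.  Its two internal
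  nodes are rows one and four, and its leaves have counts at most $(9,9)$.  Its
  width pair is therefore $(10,11)$.  Pairing $B$ with $X$ and $A$ with $C$
  gives rows two and five, and the width pair $(11,10)$.  Hence $R$
  realizes~$\cA$.  Now apply Theorem~\ref{reduction} with $m=9$ and $K=11$.
\end{proof}

\section{Primal-Dual Trade-off for Arbitrary Surfaces}

In this section we realize every antichain allowed by Theorem~\ref{mazoit}.
Fix a surface $\Sigma$ of Euler genus $g$ and an antichain
$\cA=\{(a_1,b_1),\dots,(a_r,b_r)\}$ with $r\ge1$ and $|a_i-b_i|\le g+1$ for
all~$i$.  Put $n=2g+2$.  We first build a weighted graph with exactly $r$
cheapest three-way cuts.  We then replace the weights by long paths and choose
the colors.

\begin{lemma} \label{cubic}
  There is a cubic graph on $n$ vertices, possibly with parallel edges, that is
  embedded in $\Sigma$ with exactly three faces, each bounded by a Hamiltonian
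  cycle.
\end{lemma}

\begin{proof}
  On the sphere, take two vertices joined by three edges.  On the projective
  plane, take $K_4$ with its three quadrilateral faces.  On the torus, take
  $K_{3,3}$ with three hexagonal faces.  Every other surface is a connected sum
  of projective planes or of tori.

  Given such graphs on surfaces of Euler genus $g_1$ and~$g_2$, remove a small
  disk around one vertex of each.  Glue the two boundary circles so that the
  three loose edges match up.  Each face merges with one face from the other
  side into a disk, whose boundary passes once through every remaining vertex.
  The number of vertices is $(2g_1+2)+(2g_2+2)-2=2(g_1+g_2)+2$.
\end{proof}

Call the three faces $A_0$, $B$, and~$C$.  At each vertex, the three edges
separate the three pairs of faces.  We call the $n/2$ edges between $B$ and $C$
\emph{chords}.  Subdivide each edge on the boundary of $A_0$ once.  This gives
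a cycle $D_1$ with vertices $u_{1,j}$ for $j\in\Z_{2n}$, where even $j$
correspond to the original vertices.  Inside~$A_0$, draw nested cycles
$D_2,\dots,D_r$, where $D_i$ has vertices $u_{i,j}$ for $j\in\Z_{2n}$.  The
edges $e_{i,j}=u_{i,j}u_{i,j+1}$ of these $r$ cycles are \emph{arcs}.  Finally,
add the \emph{rungs} $u_{i,j}u_{i+1,j}$ for $1\le i<r$.  Call the resulting
embedded graph~$S$.

All faces of $S$ are bounded by cycles, and we use for them the same
terminology as for cells.  They are $B$, $C$, the face $A$ inside~$D_r$, and
the \emph{tiles} $X_{i,j}$ between $e_{i,j}$ and $e_{i+1,j}$ for $1\le i<r$.
Let $O_j\in\{B,C\}$ be the face on the outer side of~$e_{1,j}$.  Then
$O_{j-1}\ne O_j$ exactly when $j$ is even.  \emph{Column} $j$ is the sequence
\[
  O_j,\ X_{1,j},\ \dots,\ X_{r-1,j},\ A,
\]
whose consecutive members are separated by the arcs $e_{1,j},\dots,e_{r,j}$.

Let $\omega=4nr$.  Give weight $\omega-i$ to each arc of~$D_i$, weight $2$ to
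each rung, and weight $2\omega$ to each chord.  The chords have total weight
$n\omega$, and the rungs have total weight $4n(r-1)=\omega-4n$.  The
\emph{weight} of a partition of the faces is the total weight of its cut edges.
Put
\[
  W=3n\omega-2n.
\]
For $1\le i\le r$, let $\pi_i$ be the partition into three parts, containing
$A$, $B$, and $C$ respectively, in which the tile $X_{i',j}$ goes with $A$ if
$i'\ge i$ and with $O_j$ if $i'<i$.

\begin{lemma} \label{cuts}
  Each $\pi_i$ has weight~$W$.  Every other partition into three parts that
  separates $A$, $B$, and $C$ has weight at least $W+1$.
\end{lemma}

\begin{proof}
  Such a partition cuts every chord, and at least one arc in each of the $2n$
  columns.  If it cuts two arcs in some column, then its weight is at least
  \[
    n\omega+(2n+1)(\omega-r)\ge 3n\omega>W.
  \]

  Otherwise it cuts exactly one arc $e_{d_j,j}$ in each column~$j$.  Then
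  $X_{i,j}$ goes with $O_j$ for $i<d_j$, and with $A$ for $i\ge d_j$.  Put
  $\delta_j=|d_{j-1}-d_j|$, and consider the rungs between columns $j-1$
  and~$j$.  If $j$ is odd, then $\delta_j$ of them are cut.  If $j$ is even,
  then $\max\{d_{j-1},d_j\}-1$ of them are cut, and these have total weight
  $d_{j-1}+d_j+\delta_j-2$.  So the weight of the partition is
  \[
    n\omega+\sum_j(\omega-d_j)
      +\sum_{j\text{ even}}(d_{j-1}+d_j+\delta_j-2)
      +\sum_{j\text{ odd}}2\delta_j
    \;=\;W+\sum_{j\text{ even}}\delta_j+2\sum_{j\text{ odd}}\delta_j.
  \]
  This equals $W$ if all $d_j$ have the same value~$i$, that is, for~$\pi_i$.
  In all other cases it is at least $W+1$.
\end{proof}

\begin{lemma} \label{trees}
  For each $i$ there is a p-tree $T_i$ on the faces of $S$ in which one node
  has the partition~$\pi_i$, and the partition at every other internal node has
  weight at most $W-1$.  Moreover, the boundary of every face has weight at
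  most $W-1$.
\end{lemma}

\begin{proof}
  Order the part of $\pi_i$ that contains $A$ by listing $A$ first and then its
  tiles by nonincreasing first index.  Order each of the other two parts by
  listing $B$ or $C$ first and then its tiles by nondecreasing first index.
  Let $T_i$ consist of a central node with the three caterpillars of these
  sequences hanging from it.

  Every tile is adjacent to an earlier member of its sequence in the same
  column, so all prefixes are connected.  The complement of a prefix contains
  the other two parts, which are connected and adjacent to each other.  Every
  further tile in the complement is joined to one of these parts along its
  column, within the complement.  Thus $T_i$ is a p-tree.

  An internal node of the caterpillar of $A$ cuts no chord.  It cuts one arc in
  each column, and one more in the column of the tile that it adds.  An
  internal node of the caterpillar of $B$ cuts all chords.  It cuts arcs only
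  in the $n$ columns with $O_j=B$, and $n+1$ arcs in total.  The same holds
  for~$C$.  In each case, even if all rungs are cut, the weight is at most
  \[
    (2n+1)\omega+(\omega-4n)\le 3n\omega-4n<W,
  \]
  because $n\ge2$.  Finally, the boundary of each of $A,B,C$ has weight at most
  $2n\omega<W$, and the boundary of a tile has weight at most
  $2\omega+4\le2n\omega$.
\end{proof}

\begin{theorem} \label{surface}
  Let $\Sigma$ be a surface of Euler genus~$g$, and let $\cA$ be a nonempty
  antichain with $|a-b|\le g+1$ for all $(a,b)\in\cA$.  For every sufficiently
  large~$k$, some graph polyhedrally embedded in $\Sigma$ realizes $\cA+k$.
\end{theorem}

\begin{proof}
  Such an antichain is finite, so we can use the notation above.  Let
  $\Theta_i$ be the subgraph of $S$ formed by the cut edges of~$\pi_i$.  It
  consists of the cycle~$D_i$, the chords, and the rungs $u_{i',j}u_{i'+1,j}$
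  with $i'<i$ and $j$ even.  The $n$ vertices $u_{i,j}$ with $j$ even have
  degree three in~$\Theta_i$, and all its other vertices have degree two.  For
  each~$i$, color $g+1+a_i-b_i$ of these $n$ vertices white and the other
  $g+1-a_i+b_i$ black.  Color the remaining vertices of $S$ arbitrarily.

  For a positive integer~$M$, replace each edge of $S$ of weight $x$ by a path
  of length $2Mx+1$ if its ends have different colors, and of length $2Mx+2$
  otherwise.  The coloring extends to a proper one.  The interior of such a
  path has $Mx$ or $Mx+1$ vertices of each color, and which of the two occurs
  does not depend on~$M$.  So the subdivided $\Theta_i$ has $MW+\gamma_i$ black
  vertices, where $\gamma_i$ does not depend on~$M$.  Given a large~$k$, set
  \[
    M=\Bigl\lfloor \tfrac1W\min_i\,(k+a_i+1-\gamma_i)\Bigr\rfloor
    \qquad\text{and}\qquad
    t_i=k+a_i+1-\gamma_i-MW.
  \]
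  The integers $t_i$ are nonnegative and bounded independently of~$k$, while
  $M$ tends to infinity with~$k$.  For each~$i$, lengthen the path that
  replaces $e_{i,0}$ by $2t_i$ edges.  This arc lies in $\Theta_i$ and in no
  other~$\Theta_{i'}$.  Call the resulting map~$R$.  It has girth at least~$6$,
  and its cells are the faces of~$S$.

  In~$R$, the border of $\pi_i$ is the vertex set of the subdivided~$\Theta_i$.
  It has exactly $k+a_i+1$ black vertices.  Let $y$ be its number of white
  vertices.  Counting the edges of the subdivided $\Theta_i$ once at their
  black ends and once at their white ends gives
  \[
    2(k+a_i+1)+(g+1-a_i+b_i)=2y+(g+1+a_i-b_i).
  \]
  Hence $y=k+b_i+1$.

  There is a constant~$c$, independent of~$k$, such that the border of any
  partition of weight $x$ has between $Mx$ and $Mx+c$ vertices of each color.
  Take $k$ large enough that $M\ge c+2$.  Then a partition of weight at most
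  $W-1$ has at most $MW-2$ border vertices of each color.  A partition of
  weight $W$ has between $MW$ and $MW+c$.  A partition of weight at least $W+1$
  has more than $MW+c$.

  The vertex set of a cell is the border of the partition that separates it
  from all other cells.  So, by Lemma~\ref{trees}, every bag of $T_i$ other
  than the central one has at most $MW-2$ vertices of each color.  Therefore
  $w(T_i)=(k+a_i,k+b_i)$, which proves (R1) for $\cA+k$.

  Now let $T$ be any partitioning tree of~$R$.  By~$(*)$, one of its bags
  contains the border of a partition into three parts that separates $A$, $B$,
  and~$C$.  If this partition is some~$\pi_i$, then $w(T)\ge(k+a_i,k+b_i)$.
  Otherwise it has weight at least $W+1$ by Lemma~\ref{cuts}, and then $w(T)$
  is at least every pair in $\cA+k$.  This proves~(R2).

  Finally, put $m=MW-2$.  Every cell of $R$ has length at most~$2m$, and all
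  coordinates of pairs in $\cA+k$ are at least $MW-1=m+1$.
  Theorem~\ref{reduction} gives the required graph.
\end{proof}

\section{Conclusion}

On no surface can the treewidth of a graph and of its dual always be attained
by one partitioning tree.  Mazoit's bound on the difference between the two
widths of a p-tree is, up to a common shift, the only constraint on the
trade-off between them.

Our construction needs treewidth that is large compared with the genus, and it
would be interesting to know which trade-offs occur when the treewidth is
small.  In the plane, we do not know the least treewidth of a graph without a
simultaneously optimal tree; Theorem~\ref{plane} shows that it is at most~$10$.
The corresponding question for branchwidth on surfaces of positive genus is
also natural.  Our argument does not apply to it directly, because the bags that
decide our examples belong to nodes of the tree, while branchwidth measures only
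its edges.

\end{document}
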